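\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CAT}{\ensuremath{\operatorname{CAT}}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}

\title[Cores, hierarchies and retractions]{Cores, hierarchies and retractions for relatively geometric actions}
\author{Claude}
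\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We revisit three theorems of Einstein and Groves on relatively geometric actions on \CAT$(0)$ cube complexes. We show that the subgroups with cocompact convex cores are exactly the relatively quasi-convex ones. We extend the relative Agol Theorem to actions with relatively cubulated stabilizers, and prove a relatively geometric Quasi-convex Hierarchy Theorem for all residually finite peripheral groups. Finally, we give a counterexample to the virtual retraction theorem, and prove a sharp substitute for hyperbolic virtually special subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Three facts account for much of the usefulness of a geometric action of a hyperbolic group on a \CAT$(0)$ cube complex. Quasi-convex subgroups have cocompact convex cores \cite{Haglund,SW}, the quotient is virtually special \cite{Agol}, and quasi-convex subgroups are retracts up to finite index \cite{HW08}. Wise's Quasi-convex Hierarchy Theorem \cite{Wise} characterizes the groups which have such actions.

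Einstein and Groves proposed a relative version of these actions in \cite{RelCannon}, and in \cite{EG} they stated analogs of all three facts. They also set out a relative hierarchy theorem as a goal for the theory. In this paper we strengthen the first two analogs and prove the hierarchy theorem. We show that the third analog is false as stated, and prove a replacement. We begin with their definition; other terms are explained in Section~\ref{s:prelim}.

\begin{definition}
Let $(G,\mc P)$ be relatively hyperbolic. A cocompact action of $G$ on a \CAT$(0)$ cube complex is \emph{relatively geometric} if every $P\in\mc P$ is elliptic and every infinite cell stabilizer has finite index in a conjugate of some $P\in \mc P$. If such an action exists, $G$ is \emph{relatively cubulated}.
\end{definition}

Our standing assumption is weaker.

\begin{assumption}\label{as:main}
The pair $(G,\mc P)$ is relatively hyperbolic, and $G$ acts cocompactly on a \CAT$(0)$ cube complex $X$.
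\end{assumption}

Say that $H\le G$ \emph{has cocompact cores} if every compact subset of $X$ lies in a convex $H$--invariant sub-complex on which $H$ acts cocompactly. Full relatively quasi-convex subgroups have cocompact cores if the action is proper, by Sageev--Wise \cite{SW}, or relatively geometric, by \cite[Theorem 1.3]{EG}. Our first result, proved in Section~\ref{s:cores}, contains both statements and identifies the only obstruction for subgroups which are not full.

\begin{restatable}{theorem}{Cores}\label{t:cores}
Under Assumption~\ref{as:main}, suppose that hyperplane stabilizers are relatively quasi-convex. Let $H\le G$ be relatively quasi-convex, and suppose that $H$ is finitely generated or that every $P\in\mc P$ is elliptic. Then $H$ has cocompact cores if and only if each of its infinite maximal parabolic subgroups does. This is the case whenever $H$ is full, and whenever the hyperplane stabilizers are full.
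\end{restatable}

The diagonal subgroup of $\Z^2$, acting on the square tiling of the plane, shows that the obstruction occurs. For relatively geometric actions it never does.

\begin{cor}\label{c:cores}
Suppose that $G$ acts relatively geometrically on $X$. A subgroup of $G$, finitely generated or not, has cocompact cores if and only if it is relatively quasi-convex.
\end{cor}

The ``only if'' direction is due to Einstein--Groves--Ng \cite{EGN}.

By \cite[Theorem 1.4]{EG}, a relatively geometric action has a virtually special quotient when the peripheral groups are residually finite. That is the case of the next theorem in which cell stabilizers are finite or parabolic. The case $\mc P=\emptyset$ is due to Groves--Manning \cite{Omnibus}, and is used in the proof, which is in Section~\ref{s:Dehn}.

\begin{restatable}{theorem}{RelAgol}\label{t:Agol}
Under Assumption~\ref{as:main}, suppose that the elements of $\mc P$ are residually finite and elliptic, and that cell stabilizers are full relatively quasi-convex. Then $G$ is relatively cubulated if and only if every vertex stabilizer is. In that case $G_0\backslash X$ is a special cube complex for some finite-index $G_0\le G$.
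\end{restatable}

When $X$ is a tree, this is a relative version of the combination theorem of Hsu--Wise \cite{HsuWise}, with no malnormality hypothesis. Let $\mc{RQVH}$ be the smallest class of relatively hyperbolic pairs which contains finite groups and the pairs $(P,\{P\})$, and which contains $(G,\mc P)$ whenever
\begin{enumerate}
\item a finite-index subgroup of $G$ lies in $\mc{RQVH}$; or
\item $G$ acts cocompactly on a tree, every $P\in \mc P$ is elliptic, vertex and edge stabilizers are full relatively quasi-convex, and vertex stabilizers lie in $\mc{RQVH}$.
\end{enumerate}

\begin{cor}\label{c:hierarchy}
A relatively hyperbolic pair with residually finite peripheral groups is relatively cubulated if and only if it lies in $\mc{RQVH}$.
\end{cor}

The peripheral groups here may be nilpotent or have property (T), so $G$ itself need not be virtually special. For certain actions with large stabilizers, virtually special Dehn fillings were found in \cite{GM20} and \cite{GLMR}, and we obtain such fillings in the same way. The further step is to recover a relatively geometric action of $G$ from a filling. This step needs no residual finiteness.

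\begin{restatable}{theorem}{Unfill}\label{t:unfill}
Let $(G,\mc P)$ be relatively hyperbolic. For all sufficiently long peripherally finite fillings $G\to\ol G$, if $\ol G$ is virtually special then $G$ is relatively cubulated.
\end{restatable}

In Section~\ref{s:retract} we turn to retractions. Say that $H\le G$ is \emph{virtually a virtual retract} if a finite-index subgroup of $H$ is a retract of a finite-index subgroup of $G$. It is asserted in \cite[Theorem 1.6]{EG} that, for relatively cubulated $G$ with residually finite peripheral groups, every full relatively quasi-convex subgroup has this property. The assertion fails even for peripheral subgroups.

\begin{restatable}{theorem}{Counter}\label{t:counter}
There is a relatively cubulated pair $(G,\{P\})$, with $P$ finitely generated, torsion-free and nilpotent, so that $P$ is not virtually a virtual retract of $G$.
\end{restatable}

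The separability results of \cite{EG} are unaffected, since they also follow from \cite[Theorem 4.7]{GM20}. On the positive side we have the following criterion, which does not require fullness. It applies, for example, to all finitely generated free subgroups and all hyperbolic surface subgroups.

\begin{restatable}{theorem}{Retract}\label{t:retract}
Let $(G,\mc P)$ be relatively cubulated, with residually finite peripheral groups. Let $H\le G$ be hyperbolic and virtually special. Then $H$ is virtually a virtual retract of $G$ if and only if $H$ is relatively quasi-convex and $H\cap Q$ is virtually a virtual retract of $Q$ for each maximal parabolic $Q\le G$.
\end{restatable}

Two questions are left open. We do not know whether residual finiteness can be removed from Corollary~\ref{c:hierarchy}, and we do not characterize the virtual retracts among all subgroups.

\begin{convention}
Subgroups carry their induced peripheral structures. A group is \emph{virtually special} if it is virtually the fundamental group of a compact special cube complex. An $H$--set is \emph{$H$--finite} if it has finitely many orbits. Statements from \cite{EG} are numbered as in the arXiv version, and we use none from its Section 5.
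\end{convention}

\section{Preliminaries}\label{s:prelim}

\subsection{Cusped spaces and relative quasi-convexity}

Throughout, $G$ is finitely generated and $\mc P$ is a finite collection of infinite finitely generated subgroups. The cusped graph $\mc C$ of \cite{GM08} is obtained from a Cayley graph of $G$ by attaching a \emph{horoball} to each \emph{peripheral coset} $\Pi=gP$. The horoball has vertex set $\Pi\times\{0,1,2,\dots\}$, and the second coordinate is the \emph{depth}. Edges join $(x,k)$ to $(x,k+1)$, and to $(y,k)$ when $x,y$ are within $2^k$ in the word metric of $P$. The graph $\mc C$ is locally finite. The group $G$ acts freely on its vertices, with finitely many orbits at each depth, and we identify $G$ with the vertices of depth $0$. Distances between subsets of $G$ are measured in $\mc C$.

The pair $(G,\mc P)$ is relatively hyperbolic when $\mc C$ is $\delta$--hyperbolic for some $\delta$. We take this to mean that $\delta\ge1$ is an integer, geodesic triangles are $\delta$--slim, and Gromov products satisfy
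\[ (x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta,\qquad d(o,[x,y])\le (x|y)_o+\delta. \]
Horoballs are uniformly quasi-convex. A \emph{deep horoball} is the part of a horoball of depth at least $10\delta$; it is convex \cite[Lemma 3.26]{GM08}. Filling in the loops of length at most $16\delta$ makes $\mc C$ simply connected \cite[III.H.2.6]{BH}. A subgroup of $G$ with no loxodromic element is finite or parabolic (see \cite[\S6]{Bowditch}).

\begin{definition}\cite[(QC-3)]{Hruska}
A subgroup $H\le G$ is \emph{relatively quasi-convex} if for each $k$ there is $\mu$ so that, on any geodesic with endpoints in $H$, the vertices of depth at most $k$ lie within $\mu$ of $H$. It is \emph{full} if its intersection with each maximal parabolic subgroup $Q$ is finite or of finite index in $Q$.
\end{definition}

One may replace $H$ by any $H$--orbit in this definition. If $H$ is relatively quasi-convex, the infinite groups $H\cap Q$ fall into finitely many $H$--conjugacy classes. A set $\mc D$ of representatives is the \emph{induced peripheral structure}, and $(H,\mc D)$ is relatively hyperbolic \cite[Theorem 9.1]{Hruska}. In particular $H$ is generated by $\bigcup\mc D$ and a finite set, so it is finitely generated if it is full. If $H$ is finitely generated then the elements of $\mc D$ are finitely generated and undistorted in $H$ \cite{OsinRH}.

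We use two consequences of local finiteness without comment. Given two subgroups, there are finitely many $G$--orbits of pairs $(A,A')$ of their left cosets with $d(A,A')\le R$. For each such pair, $A\cap N_R(A')$ is $(\Stab(A)\cap\Stab(A'))$--finite.

\subsection{Dehn fillings}

Given $N_P\unlhd P$ for each $P\in\mc P$, let $K$ be the normal closure of $\bigcup N_P$. The \emph{filling} $G\to\ol G=G/K$ is \emph{peripherally finite} if each $P/N_P$ is finite. It is an \emph{$H$--filling} if $gN_Pg^{-1}\le H$ whenever $H\cap gPg^{-1}$ is infinite; these conjugates then define the \emph{induced filling} of $H$. For a family $\mc H$ of subgroups, an $\mc H$--filling is an $H$--filling for all $H\in\mc H$.

A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_P$ avoid some fixed finite subset of $G\smallsetminus\{1\}$. It holds for \emph{sufficiently deep} fillings if it holds whenever each $N_P$ lies in some fixed finite-index subgroup of $P$. Suppose the elements of $\mc P$ are residually finite and $\mc H$ is a finite family of full relatively quasi-convex subgroups. Then whatever holds for sufficiently long $\mc H$--fillings holds for sufficiently deep fillings, and sufficiently deep fillings induce fillings of the $H\in\mc H$ which are as deep as we like.

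\begin{theorem}\cite{OsinFill}, \cite[\S2]{QCDF}\label{t:cusped}
There is $\delta$ so that $\mc C$ is $\delta$--hyperbolic and, for each $R$, sufficiently long fillings have the following properties. Each $P/N_P$ embeds in $\ol G$. The graph $\ol{\mc C}=K\backslash\mc C$ is $\delta$--hyperbolic and, up to loops and repeated edges, is the cusped graph of $(\ol G,\{P/N_P\})$. The map $\mc C\to\ol{\mc C}$ is isometric on the $R$--ball about each vertex of depth at most $R$.
\end{theorem}

In particular, $\ol G$ is hyperbolic if each $P/N_P$ is.

\begin{theorem}\label{t:facts}
Let $H\le G$ be full relatively quasi-convex. In \eqref{i:cat}--\eqref{i:embed}, make Assumption~\ref{as:main} and let $\mc Q$ consist of the pointwise stabilizers of representatives of the orbits of cubes.
\begin{enumerate}
\item\label{i:image} For sufficiently long $H$--fillings, the induced filling of $H$ embeds in $\ol G$ as a relatively quasi-convex subgroup, with peripheral structure the image of $\mc D$ \cite[Propositions 4.5, 4.6]{QCDF}, \cite[Theorem 2.13, Proposition 4.3]{EG}.
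\item\label{i:cat} If every $P\in\mc P$ is elliptic and cell stabilizers are full relatively quasi-convex, then $K\backslash X$ is a \CAT$(0)$ cube complex for sufficiently long $\mc Q$--fillings \cite[Corollary 6.6]{Omnibus}.
\item\label{i:vs} If the action is relatively geometric, then $\ol G$ is hyperbolic and virtually special for sufficiently long $\mc Q$--fillings in which each $P/N_P$ is hyperbolic and virtually special \cite[Corollary 4.2]{EG}.
\item\label{i:embed} Suppose the action is relatively geometric, the elements of $\mc P$ are residually finite, and $Y$ is a convex $H$--cocompact sub-complex. Then $(K\cap H)\backslash Y\to K\backslash X$ is injective for sufficiently long $(\mc Q\cup\{H\})$--fillings \cite[Theorem 1.5]{EG}.
\end{enumerate}
\end{theorem}

The image in \eqref{i:image} is full, hence undistorted \cite[Theorem 1.4]{Hruska}, hence quasi-convex when $\ol G$ is hyperbolic. Recall also that a quasi-convex subgroup of a hyperbolic virtually special group is virtually special, separable, and virtually a virtual retract \cite{HW08}. The last result we need combines \cite[Theorems D and F]{Omnibus} with Agol's Theorem, as in the introduction of \cite{Omnibus}.

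\begin{theorem}\label{t:GM}
Suppose a hyperbolic group $\Gamma$ acts cocompactly on a \CAT$(0)$ cube complex $Z$ with quasi-convex, virtually special cell stabilizers. Then $\Gamma$ is virtually special, and $\Gamma_0\backslash Z$ is special for some finite-index $\Gamma_0\le\Gamma$.
\end{theorem}

\section{Cocompact cores}\label{s:cores}

\subsection{Families of nearby cosets}

The arguments here descend from the cocompactness arguments of Sageev \cite{Sageev} and Hruska--Wise \cite{HruskaWise}. Fix relatively quasi-convex subgroups $H,W_1,\dots,W_m$. For a left coset $A$ of one of them, let $J(A)$ be the union of the geodesics with endpoints in $A$. This set is $2\delta$--quasi-convex. For $x\in G$ and a peripheral coset $\Pi$, let $\pr_\Pi(x)$ be a point of $\Pi$ nearest to $x$. The first part of the next lemma is essentially \cite[Proposition A.6]{MMP}.

\begin{lemma}\label{l:proj}
\begin{enumerate}
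\item\label{i:deep} There is $k_0\ge1$ so that if $J(A)$ reaches depth $k_0$ in the horoball over $\Pi$, then $d(A,\Pi)\le k_0$ and $\Stab(A)\cap\Stab(\Pi)$ is infinite.
\item\label{i:proj} For each $R$ there is $R'$ so that if $x\in G$ and $\Pi$ are both within $R$ of $A$, then $\pr_\Pi(x)$ is within $R'$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A geodesic with endpoints in $A$ which reaches depth $k$ over $\Pi$ contains two points of $\Pi$ at least $2k$ apart. Both lie in $\Pi\cap N_\mu(A)$ for a uniform $\mu$. Up to translation there are finitely many nonempty sets $\Pi\cap N_\mu(A)$. For \eqref{i:deep}, take $k_0$ larger than $\mu$ and than the diameters of those which are finite.

For \eqref{i:proj}, choose $y\in\Pi$ within $R$ of $A$. Since $\pr_\Pi(x)$ is a point nearest to $x$ in a quasi-convex horoball, $[x,y]$ passes uniformly close to it. Also $[x,y]\subset N_{R+2\delta}(J(A))$. So $\pr_\Pi(x)$ is boundedly close to a vertex of $J(A)$. That vertex has bounded depth, and so is boundedly close to $A$.
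\end{proof}

\begin{lemma}\label{l:Helly}
For each $R$ there is $R'$ with the following property. Let $\mc A$ be a finite family of cosets of the $W_i$, within $R$ of each other and of $H$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some $h\in H$ is within $R'$ of every $A\in\mc A$.
\item[(b)] There is a peripheral coset $\Pi$, with $H\cap\Stab(\Pi)$ infinite, so that every $A\in\mc A$ is within $R'$ of $\Pi\cap N_{R'}(H)$.
\end{enumerate}
If the $W_i$ are full, then $R'$ can be chosen so that \textup{(a)} always holds.
\end{lemma}
\begin{proof}
The sets $J(H)$ and $J(A)$, for $A\in\mc A$, are $2\delta$--quasi-convex and pairwise within $R$. By the coarse Helly property of hyperbolic spaces, some vertex $c$ is within $R_1=R_1(R,\delta)$ of all of them. (Fix a basepoint, take the set farthest from it, and let $c$ be the projection of the basepoint to that set.) If $c$ has depth less than $R_1+k_0$, relative quasi-convexity gives (a).

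Otherwise $c$ lies in the horoball over some $\Pi$, and Lemma~\ref{l:proj}\eqref{i:deep} applies to $H$ and to every $A\in\mc A$. Choose $h_A\in H$ within $R$ of $A$. By Lemma~\ref{l:proj}\eqref{i:proj}, $\pr_\Pi(h_A)$ is boundedly close to both $A$ and $H$, which gives (b). If the $W_i$ are full, then each $\Stab(A)$ contains a finite-index subgroup of $\Stab(\Pi)$. As there are finitely many orbits of such pairs $(A,\Pi)$, the whole of $\Pi$ lies in a uniform neighborhood of $A$. Any $h\in H$ within $k_0$ of $\Pi$ then satisfies (a).
\end{proof}

\subsection{Convex hulls}

Make Assumption~\ref{as:main}. Let $W_1,\dots,W_m$ be the stabilizers of representatives $\mathfrak w_1,\dots,\mathfrak w_m$ of the orbits of hyperplanes, and suppose they are relatively quasi-convex. When measuring distances we identify the hyperplane $g\mathfrak w_i$ with the coset $gW_i$. Only finitely many hyperplanes are then within a given distance of a given element of $G$. By cocompactness, hyperplanes which cross are within a uniform distance $R_0$.

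A \emph{crossing family} is a set of pairwise crossing hyperplanes. Call a subgroup $H$ \emph{Helly} if, for every $R$, there are finitely many $H$--orbits of crossing families whose members are all within $R$ of $H$. Equivalently, for every $R$ there is $R'$ so that each such family satisfies condition (a) above. This property passes to conjugates and to finite-index subgroups.

\begin{lemma}\label{l:hull}
Suppose $H$ is generated by finitely many elements and finitely many elliptic subgroups. Then $H$ has cocompact cores if and only if $H$ is Helly.
\end{lemma}
\begin{proof}
Suppose $H$ is Helly. Enlarge a given compact set to a finite connected sub-complex $E$ which contains a vertex $x$, the translates of $x$ by the finitely many generators, and a fixed point of each of the elliptic subgroups. Then $HE$ is connected. Let $Y$ be its combinatorial convex hull. The hyperplanes crossing $Y$ are those dual to edges of $HE$, so they form finitely many $H$--orbits and lie within some $R$ of $H$. Every cube of $Y$ lies in a maximal cube of $Y$, and a maximal cube is determined by the family of hyperplanes which cross it. So $Y$ is $H$--cocompact.

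Conversely, suppose $H$ has cocompact cores. The hyperplanes within $R$ of $H$ form finitely many $H$--orbits, so they all cross some $H$--cocompact convex $Y$. Any crossing family of them is dual to a cube of $Y$. Hence there are finitely many orbits of such families.
\end{proof}

\Cores*
\begin{proof}
Let $\mc D$ be the induced peripheral structure on $H$. Lemma~\ref{l:hull} applies to $H$ and to each $D\in\mc D$. For the equivalence, we must therefore show that $H$ is Helly if and only if each $D$ is.

Suppose each $D$ is Helly, and apply Lemma~\ref{l:Helly} to the crossing families whose members are within $R\ge R_0$ of $H$. Those satisfying (a) form finitely many $H$--orbits. For those satisfying (b), we may translate by $H$ so that $\Pi$ is one of finitely many peripheral cosets. The set $\Pi\cap N_{R'}(H)$ lies in a bounded neighborhood of $H\cap\Stab(\Pi)$. This group is conjugate to an element of $\mc D$, so it is Helly. Thus these families also form finitely many orbits.

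Suppose $H$ is Helly, and let $D=H\cap\Stab(\Pi)$. Consider a crossing family whose members are within $R$ of $D$. Some $h\in H$ is boundedly close to all the members. Since $H$ and the members are boundedly close to $\Pi$, Lemma~\ref{l:proj}\eqref{i:proj} shows that $\pr_\Pi(h)$ is boundedly close to $H$ and to every member. A point of $\Pi$ boundedly close to $H$ is boundedly close to $D$. So $D$ is Helly.

If the $W_i$ are full, $H$ is Helly by the last sentence of Lemma~\ref{l:Helly}. Finally, $G$ is Helly, because each crossing family is dual to a cube. By the previous paragraph each $P\in\mc P$ is Helly. So if $H$ is full, each $D\in\mc D$ is Helly.
\end{proof}

\begin{lemma}\label{l:full}
Suppose the action on $X$ is relatively geometric. Let $H$ preserve a nonempty closed convex set $Y$ and contain a finite-index subgroup of $\Stab_G(y)$ for each $y\in Y$. Then $H$ is full, and its parabolic subgroups are elliptic on $Y$.
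\end{lemma}
\begin{proof}
Let $Q$ be maximal parabolic. The group $H\cap Q$ fixes the projection $y\in Y$ of a fixed point of $Q$. If $H\cap Q$ is infinite, then $\Stab_G(y)$ has finite index in a maximal parabolic subgroup, which is $Q$ by almost malnormality. So $H\cap Q$ has finite index in $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cores}]
A subgroup which acts cocompactly on a nonempty convex sub-complex is relatively quasi-convex \cite[Proposition 2.7, Corollary 1.3]{EGN}. This proves one direction. Applied to carriers, it also shows that hyperplane stabilizers are relatively quasi-convex. They are full by Lemma~\ref{l:full}, so Theorem~\ref{t:cores} gives the other direction.
\end{proof}

\section{Dehn filling and walls}\label{s:Dehn}

Let $\phi$ be a $\Z/2$--valued function on the vertices of a graph. Its coboundary $d\phi$ is nonzero on the edges along which $\phi$ changes. The \emph{frontier} $\Fr(\phi)$ is the set of endpoints of those edges.

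\subsection{From walls to relatively geometric actions}

\begin{definition}
A \emph{wall} is a nonconstant function $\phi\co\mc C^{(0)}\to\Z/2$, taken up to adding a constant, whose stabilizer $W\le G$ is full relatively quasi-convex and whose frontier is $W$--finite. The wall \emph{cuts} $g\in G$ if, for every vertex $x$, the sequence $\phi(g^nx)$ has distinct limits as $n\to\infty$ and as $n\to-\infty$.
\end{definition}

The following is a variant of the criteria in \cite{BW} and \cite[Theorem 2.6]{RelCannon}. We include the proof because our peripheral groups need not be one-ended.

\begin{proposition}\label{p:walls}
Let $\mc W$ be a $G$--invariant, $G$--finite set of walls. If every loxodromic element is cut by a wall in $\mc W$, then $G$ is relatively cubulated.
\end{proposition}
\begin{proof}
Each vertex of $\mc C$ lies in finitely many frontiers, so any two vertices are separated by finitely many walls. Let $X$ be the dual \CAT$(0)$ cube complex \cite{CN}. Its hyperplanes correspond to the walls. There is an equivariant map $\mc C^{(0)}\to X^{(0)}$, and the combinatorial distance between the images of two vertices is the number of walls separating them.

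Each wall stabilizer $W$ is finitely generated, so the frontier lies in a connected $W$--finite subgraph. Choose these subgraphs equivariantly. Suppose those of $\phi$ and $\phi'$ are disjoint, and normalize each function to vanish on the subgraph of the other. Then $\{\phi=\phi'=1\}$ misses both frontiers, so no edge leaves it, and it is empty. Thus walls which cross have intersecting subgraphs, and correspond to cosets at uniformly bounded distance. By Lemma~\ref{l:Helly} with $H=G$, crossing families have bounded size and form finitely many orbits. Hence $X$ is cocompact.

The frontiers have bounded depth. So for each maximal parabolic $Q$, all sufficiently deep vertices of its horoball map to one vertex $x_Q\in X$, which $Q$ fixes.

Suppose $\phi$ cuts $g$. The sequence $\phi(g^nx)$ changes value at a finite nonempty set of places, so the walls $g^k\phi$ are distinct. Each separates $g^{-n}x$ from $g^nx$ for all large $n$, so $g$ has unbounded orbits in $X$. An infinite cell stabilizer $V$ therefore contains no loxodromic element, and lies in some $Q$. A finite-index subgroup of $V$ stabilizes each of the finitely many walls which separate $x_Q$ from a vertex of the cell. By fullness, so does a finite-index subgroup of $Q$. That subgroup fixes $x_Q$, and hence fixes each vertex of the cell. So $V$ has finite index in $Q$.
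\end{proof}

\subsection{Approximating partitions in virtually special groups}

The next lemma says that in a hyperbolic virtually special group, an arbitrary partition can be made periodic by changing it only near the limit set of its frontier. The map $r$ in the proof is the canonical retraction of Haglund--Wise \cite{HW08}, described in the manner of Shepherd \cite{Shepherd}. Retractions are used to extend walls in \cite{Wise}.

\begin{lemma}\label{l:approx}
Let $\Gamma$ be hyperbolic and virtually special. Suppose $\Gamma$ acts cocompactly on a connected locally finite graph $\Delta$, freely on vertices. Let $u\co\Delta^{(0)}\to\Z/2$ be nonconstant, let $o$ be a vertex, and let $n\ge0$. There are a quasi-convex subgroup $W\le\Gamma$ and a $W$--invariant $\phi\co\Delta^{(0)}\to\Z/2$, with $W$--finite frontier, so that whenever $\phi(x)\ne u(x)$ there is $s\in\Fr(u)$ with $(x|s)_o>n$.
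\end{lemma}
\begin{proof}
After passing to a finite-index subgroup, $\Gamma$ acts freely and cocompactly on a \CAT$(0)$ cube complex $Z$ with the following structure \cite[\S\S3--4]{HW08}. The edges are labeled $\Gamma$--invariantly by the generators of a right-angled Coxeter group. Opposite sides of a square have the same label, distinct edges at a vertex have distinct labels, and two such edges span a square exactly when their labels commute.

For each orbit in $\Delta^{(0)}$, attach to $Z$ an orbit of pendant edges, with a new label commuting with no other. We may then regard $\Delta^{(0)}$ as a subset of $Z^{(0)}$. The inclusion is an equivariant quasi-isometry for the combinatorial metrics. Extend $u$ to $Z^{(0)}$ by taking its value at a nearest vertex of $\Delta$. The frontier of the extension lies in a bounded neighborhood of the original frontier $\Sigma\subset \Delta^{(0)}$.

The union $J$ of the $Z$--geodesics from $o$ to points of $\Sigma$ is quasi-convex. The convex hull of a quasi-convex set lies in a bounded neighborhood of it \cite{Haglund,SW}. So there are $a\ge 0$ and a convex sub-complex $S$, with $J\subset S\subset N_a(J)$, which contains every cube having an edge on which $du\ne0$. Let $Y$ be the convex hull of the ball of radius $m$ about $o$, where $m$ is chosen below. This is a finite complex.

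Let a label $t$ act on $Y^{(0)}$ by moving $y$ along the edge of $Y$ at $y$ labeled $t$, if there is one, and fixing $y$ otherwise. Suppose $t,t'$ are distinct commuting labels. If $Y$ has both edges at $y$, they span a square in $Y$. If it has only the $t$--edge, then by convexity it has no $t'$--edge at $yt$. In all cases $ytt'=yt't$, so the Coxeter group acts on $Y^{(0)}$ on the right.

For $x\in Z^{(0)}$ let $\lambda(x)$ be the product of the labels along any path from $o$ to $x$, and put $r(x)=o\lambda(x)$. Then $r$ is the identity on $Y^{(0)}$. It sends the vertices of a square onto the vertices of a cube of $Y$, and this cube is the convex hull of the images of any three of them. Since $\lambda(\gamma x)=\lambda(\gamma o)\lambda(x)$, the map $r$ is invariant under the finite-index subgroup $\Gamma_1=\{\gamma\mid o\lambda(\gamma o)=o\}$.

Let $Z_1$ be the component containing $o$ of the subgraph spanned by $r^{-1}(S)$. If $Z_1$ contains three vertices of a square then it contains the fourth, so $Z_1$ is convex. The vertices of $Y$ in $Z_1$ are exactly those in $S$. The group $W=\Stab_{\Gamma_1}(Z_1)$ acts cocompactly on $Z_1$, so it is quasi-convex.

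Let $c$ be the $1$--cochain equal to $d(u\circ r)$ on $Z_1$ and to zero elsewhere. If $c$ is nonzero on a side of a square, then $r$ sends that square into $S$, so all four sides lie in $Z_1$. Hence $c$ is a cocycle, and $c=d\phi$ for a unique $\phi$ which equals $u\circ r$ on $Z_1$. This $\phi$ is $W$--invariant. The frontier of its restriction to $\Delta$ lies in a bounded neighborhood of $Z_1$, so is $W$--finite. On $Y$ we have $c=du$, and therefore $\phi=u$.

Suppose $\phi(x)\ne u(x)$, and let $y$ be the gate (nearest vertex) of $x$ in $Y$. Then $x\notin Y$, so $d(o,y)\ge m$. One of $\phi,u$ changes along a geodesic from $y$ to $x$, so this geodesic contains a vertex $z$ of $Z_1$ or of $S$. Since $y$ lies on a geodesic from $o$ to $z$, convexity gives $y\in Z_1$ or $y\in S$. In either case $y\in S$. So $y$ is within $a$ of a geodesic from $o$ to some $s\in\Sigma$, and in $Z$ we have
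\[ (x|s)_o\ge(y|s)_o\ge m-a. \]
As $\Delta$ and $Z$ are quasi-isometric hyperbolic spaces, for large $m$ this forces $(x|s)_o>n$ in $\Delta$.
\end{proof}

\subsection{Lifting walls from a filling}

We have no control over the quasi-convexity constant of $W$ in Lemma~\ref{l:approx}. What matters below is that the position of the frontier is controlled by $\delta$ alone.

\Unfill*
\begin{proof}
Take $\delta$ from Theorem~\ref{t:cusped} and put $\rho=100\delta$. Consider a peripherally finite filling which satisfies that theorem with $R=3\rho$, and suppose $\ol G$ is virtually special. Write $\pi$ for both $G\to\ol G$ and $\mc C\to\ol{\mc C}$.

There are finitely many geodesics $\sigma\co[-2\rho,2\rho]\to\mc C$ with $\sigma(0)=1$. The fixed points of a loxodromic element are joined by a geodesic line. Such a line cannot stay in a horoball, so it has a vertex of depth $0$, and some translate of it extends some $\sigma$. By Proposition~\ref{p:walls}, it suffices to fix $\sigma$ and to find one wall which cuts every loxodromic element whose fixed points are joined by a line extending $\sigma$.

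\smallskip
\emph{Step 1: a periodic partition of $\ol{\mc C}$.}
The path $\pi\sigma$ is a geodesic. Let $o$ be its midpoint and $w_\pm$ its endpoints, and define
\[ h(x)=\max\{(x|w_+)_o,(x|w_-)_o\}. \]
The function $h$ is $1$--Lipschitz, and $h(\pi\sigma(t))=|t|$. Moreover,
\begin{align}
h(x)&\le h(y)+\delta &&\text{if }(x|y)_o>h(y)+\delta,\label{e:1}\\
h(z)&\le\max\{h(x),h(y)\}+2\delta&&\text{if }z\in[x,y].\label{e:2}
\end{align}
To see this, let $w=w_\pm$. Then \eqref{e:1} follows from $(y|w)_o\ge\min\{(x|y)_o,(x|w)_o\}-\delta$. For \eqref{e:2}, the triangle inequality gives $(z|x)_w\ge(x|y)_w$, and so $(z|o)_w\ge\min\{(x|o)_w,(y|o)_w\}-2\delta$. Now use $(\cdot|o)_w=2\rho-(\cdot|w)_o$.

Choose $k\ge2\rho$ so large that level $k$ of each horoball of $\ol{\mc C}$ is a complete graph. The subgraph $\Delta$ of depth at most $k$ is isometrically embedded and $\ol G$--cocompact. On $\Delta$, set $u(x)=1$ if $(x|w_+)_o>(x|w_-)_o$, and $u(x)=0$ otherwise. On $\Fr(u)$ these two products differ by at most $1$, and the smaller is at most $(w_+|w_-)_o+\delta=\delta$. So $h\le2\delta$ on $\Fr(u)$.

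Lemma~\ref{l:approx} with $n=3\delta$ gives a quasi-convex $\ol W\le\ol G$ and a function $\ol\phi$. By \eqref{e:1}, we have $\ol\phi=u$ wherever $h>3\delta$. In particular $\ol\phi(w_+)\ne\ol\phi(w_-)$. Extend $\ol\phi$ over the rest of each horoball by the constant $1$ if $\ol\phi\equiv1$ on level $k$, and by $0$ otherwise. Any new frontier vertex is within $1$ of an old one. So the frontier $\ol F\subset\ol{\mc C}$ is $\ol W$--finite, and $h\le3\delta+2\le5\delta$ on it.

Let $\ol J$ be the set of vertices on geodesics with endpoints in $\ol F$. It is $2\delta$--quasi-convex, and it is $\ol W$--finite because $\ol W$ is quasi-convex. By \eqref{e:2}, $h\le7\delta$ on $\ol J$. Let $\ol Y$ be the union of $\ol J$ with the deep horoballs which it meets. Since these are convex, $\ol Y$ is $4\delta$--quasi-convex. Two vertices $x,y$ of one deep horoball have $(x|y)_o\ge9\delta$, so \eqref{e:1} gives
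\begin{equation}\label{e:3}
h\le8\delta\quad\text{on }\ol Y.
\end{equation}
The set $\ol Y$ contains each deep horoball which it meets, and is $\ol W$--finite at each depth.

\smallskip
\emph{Step 2: a quasi-convex lift.}
A \emph{chain} is a finite sequence in $\pi^{-1}(\ol Y)$ whose consecutive terms are at most $\rho$ apart. Since $\ol\phi$ changes along $\pi\sigma$, the path $\sigma$ contains a vertex $y_0\in\pi^{-1}(\ol Y)$. Let $Y$ be the set of vertices joined to $y_0$ by chains. By \eqref{e:3}, every vertex of $\sigma$ in $\pi^{-1}(\ol Y)$ is within $8\delta$ of $\sigma(0)$, and so lies in $Y$. We claim that $Y$ is $\rho$--quasi-convex.

First, any geodesic of length at most $2\rho$ with endpoints in $\pi^{-1}(\ol Y)$ has its vertices within $4\delta$ of $\pi^{-1}(\ol Y)$. Indeed, if it starts at depth at most $3\rho$, then it projects to a geodesic, and $\ol Y$ is $4\delta$--quasi-convex. Otherwise it lies in a deep horoball contained in $\pi^{-1}(\ol Y)$.

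Now let $\alpha$ be a geodesic with endpoints in $Y$, and join these endpoints by a chain $(x_j)$. Suppose the maximum $M$ of $d(x_j,\alpha)$ exceeds $6\delta$ and is attained at $x_i$. If $d(x_{i-1},x_{i+1})\le\rho$, delete $x_i$. Otherwise choose two vertices cutting $[x_{i-1},x_{i+1}]$ into three pieces, of lengths between $33\delta$ and $67\delta$. Each of these vertices is within $2\delta$ of $\alpha$ or of a shortest path from $x_{i\pm1}$ to $\alpha$. So each is within $\max\{2\delta,M-29\delta\}$ of $\alpha$. Move each by at most $4\delta$ into $\pi^{-1}(\ol Y)$, and replace $x_i$ by the two resulting vertices. The new steps have length at most $75\delta$, and the new terms are at distance less than $M$ from $\alpha$.

Repeating this, we reach a chain within $6\delta$ of $\alpha$. The nearest points on $\alpha$ to consecutive terms are then at most $112\delta$ apart, so $\alpha\subset N_\rho(Y)$. This proves the claim.

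Let $W$ be the stabilizer of $Y$ in $\pi^{-1}(\ol W)$. An element of $\pi^{-1}(\ol W)$ which sends one point of $Y$ into $Y$ belongs to $W$. Hence $Y$ is $W$--finite at each depth, and the claim shows that $W$ is relatively quasi-convex. Suppose $W\cap Q$ is infinite, with $Q$ maximal parabolic. The geodesics $[y_0,gy_0]$, for $g\in W\cap Q$, go arbitrarily deep into the horoball of $Q$. So $Y$ meets the deep horoball of $Q$, and therefore contains it. Then $W$ contains the finite-index subgroup $K\cap Q$ of $Q$. Thus $W$ is full.

\smallskip
\emph{Step 3: the wall.}
Let $c$ equal $d(\ol\phi\circ\pi)$ on edges with both endpoints in $Y$, and zero elsewhere. If a loop of length at most $16\delta$ meets $Y$, then all its vertices in $\pi^{-1}(\ol Y)$ lie in $Y$, so $c=d(\ol\phi\circ\pi)$ along it. Hence $c$ sums to zero on every loop of length at most $16\delta$, and $c=d\phi$ for some $\phi$. We also have $c=d(\ol\phi\circ\pi)$ along $\sigma$, so $\phi$ takes different values at the ends of $\sigma$. The frontier of $\phi$ is $W$--invariant and lies in $Y\cap\pi^{-1}(\ol F)$, so it is $W$--finite. Thus $W$ has finite index in the stabilizer of $\phi$, and $\phi$ is a wall.

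Let $\gamma$ be a geodesic line extending $\sigma$, and let $p=\sigma(2\rho)$. By \eqref{e:3}, $d(p,Y)\ge2\rho-8\delta>\rho+\delta$. Take $y\in Y$ and $t\ge2\rho$. The point $p$ lies on $\gamma$ between $y_0$ and $\gamma(t)$, and is more than $\delta$ from $[y_0,y]\subset N_\rho(Y)$. So it is within $\delta$ of $[y,\gamma(t)]$, and
\[ d(y,\gamma(t))\ge d(y,p)+(t-2\rho)-2\delta\ge t-10\delta. \]
The same estimate holds for $\gamma(-t)$. Hence $\phi$ is constant on each of the two tails of $\gamma$ outside $\sigma$, with different values, and both tails diverge from $\Fr(\phi)$. If $\gamma$ joins the fixed points of a loxodromic element $g$, then every $\langle g\rangle$--orbit stays a bounded distance from $\gamma$. So $\phi$ cuts $g$.
\end{proof}

\subsection{Improper actions and hierarchies}

\RelAgol*
\begin{proof}
If $G$ is relatively cubulated, then so is each full relatively quasi-convex subgroup, by its action on a cocompact core \cite[Corollary 3.7]{EG}.

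Suppose the vertex stabilizers are relatively cubulated, and take a sufficiently deep peripherally finite filling. Then $\ol G$ is hyperbolic. By Theorem~\ref{t:facts}\eqref{i:cat} it acts cocompactly on the \CAT$(0)$ cube complex $K\backslash X$. The cell stabilizers are the images of those in $G$. By Theorem~\ref{t:facts}\eqref{i:image} they are quasi-convex and isomorphic to the induced fillings. Applying Theorem~\ref{t:facts}\eqref{i:vs} to the vertex stabilizers of $G$, we see that those of $\ol G$ are virtually special. Any other cell stabilizer is virtually a quasi-convex subgroup of one of these, so is also virtually special.

By Theorem~\ref{t:GM}, $\ol G$ is virtually special, and so $G$ is relatively cubulated by Theorem~\ref{t:unfill}. Theorem~\ref{t:GM} also gives a finite-index $\ol G_0\le\ol G$ so that $\ol G_0\backslash(K\backslash X)$ is special. This complex is $G_0\backslash X$, where $G_0$ is the preimage of $\ol G_0$.
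\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hierarchy}]
We first show by induction that pairs in $\mc{RQVH}$ with residually finite peripheral groups are relatively cubulated. Finite groups and pairs $(P,\{P\})$ act relatively geometrically on a point. Theorem~\ref{t:Agol} deals with actions on trees. If a finite-index subgroup of $G$ is relatively cubulated, then its image in a sufficiently deep peripherally finite filling is virtually special, by Theorem~\ref{t:facts}\eqref{i:image} and \eqref{i:vs}. So Theorem~\ref{t:unfill} applies to $G$.

Conversely, let $G$ act relatively geometrically on $X$, and choose $G_0$ of finite index with $G_0\backslash X$ special. Let $\mc O_1,\dots,\mc O_n$ be the $G_0$--orbits of hyperplanes. Each consists of disjoint hyperplanes. Let $Y$ be a component of the complement of the open carriers of the hyperplanes in $\mc O_1\cup\dots\cup\mc O_i$. This is a convex sub-complex, on which $V=\Stab_{G_0}(Y)$ acts cocompactly. So $V$ is relatively quasi-convex by \cite{EGN}. By Lemma~\ref{l:full} it is full, and its parabolic subgroups are elliptic on $Y$. The same reasoning applies to the stabilizers in $V$ of hyperplanes of $Y$.

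If $i=n$ then $Y$ is a vertex, and $V$ is finite or parabolic. If $i<n$ then $V$ acts cocompactly on the tree dual to the hyperplanes of $\mc O_{i+1}$ crossing $Y$, and the vertex stabilizers are groups of the same kind for $i+1$. By downward induction on $i$, the group $G_0$ lies in $\mc{RQVH}$, and hence so does $G$.
\end{proof}

\section{Virtual retractions}\label{s:retract}

\subsection{A peripheral subgroup which does not retract}

The boundary of an oriented $3$--manifold is null-homologous. We glue the boundary torus of such a manifold to a torus in a nilpotent group whose homology class can never be reversed.

Let $P$ be the free nilpotent group of class $5$ on $x,y$. Put $\alpha=[x,y]$ and $\beta=[x,[x,\alpha]]$. These have weights $2$ and $4$, so they commute and generate a subgroup $T\cong\Z^2$. Let $P_\Q$ be the rational Mal'cev completion of $P$, regarded as a discrete group. Any homomorphism from a finite-index subgroup of $P$ to $P$ extends uniquely to an endomorphism of $P_\Q$.

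\begin{lemma}\label{l:positive}
There are a generator $[T]$ of $H_2(T)$ and a class $\omega\in H^2(P_\Q;\Q)$ so that $\langle\omega,[T]\rangle=1$, and $\langle\omega,f_*[T]\rangle\ge0$ for every endomorphism $f$ of $P_\Q$.
\end{lemma}
\begin{proof}
Let $L=\bigoplus L_i$ be the free Lie algebra over $\Q$ on $\mathsf x,\mathsf y$. Put $\mathsf z=[\mathsf x,\mathsf y]$ and
\[ \xi=[\mathsf z,[\mathsf x,[\mathsf x,\mathsf z]]]\in L_6. \]
Linearly independent elements of a free Lie algebra do not commute, so $\xi\ne0$. It has bidegree $(4,2)$ in $(\mathsf x,\mathsf y)$. Choose a linear map $\ell\co L_6\to\Q$ which vanishes in all other bidegrees and has $\ell(\xi)=1$.

The Mal'cev completion $\widehat P$ of the free nilpotent group of class $6$ on $x,y$ is a central extension of $P_\Q$ by $L_6$. Let $\omega$ be the image under $\ell$ of the class of this extension. With the appropriate orientation convention, the value of $\omega$ on the torus spanned by two commuting elements is $\ell$ of the commutator of their lifts. The commutator of lifts of $\alpha$ and $\beta$ is $\xi$, so $\langle\omega,[T]\rangle=1$.

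An endomorphism $f$ lifts to an endomorphism $\widehat f$ of $\widehat P$, and $\langle\omega,f_*[T]\rangle=\ell(\widehat f\xi)$. The action of $\widehat f$ on $L_6$ is induced by its action on $L_1$, say $\mathsf x\mapsto a\mathsf x+b\mathsf y$ and $\mathsf y\mapsto c\mathsf x+d\mathsf y$. Therefore
\[ \widehat f\xi=(ad-bc)^2\,[\mathsf z,[a\mathsf x+b\mathsf y,[a\mathsf x+b\mathsf y,\mathsf z]]], \]
and $\ell(\widehat f\xi)=a^2(ad-bc)^2\ge0$.
\end{proof}

\Counter*
\begin{proof}
Let $M$ be the exterior of the figure-eight knot, with an orientation, and let $\Gamma=\pi_1M$. Identify $\pi_1\partial M$ with $T$ so that $[\partial M]=[T]$, and put
\[ G=P*_T\Gamma. \]
Since $\Gamma$ is hyperbolic relative to $T$, the group $G$ is hyperbolic relative to $P$ \cite[Theorem 0.1]{Dahmani}.

By \cite[Theorem 3.1]{RelCannon}, $\Gamma$ acts relatively geometrically on a \CAT$(0)$ cube complex $X_\Gamma$. That complex is dual to closed quasi-Fuchsian surfaces of Cooper--Futer \cite{CF}, so no nontrivial parabolic element stabilizes a hyperplane. A cube of positive dimension therefore has trivial stabilizer, and a finite-index subgroup of $T$ cannot fix two vertices. So the cells with nontrivial stabilizer form one orbit of vertices $\Gamma v$, with $\Stab(v)=T$.

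Take a copy of $X_\Gamma$ for each coset in $G/\Gamma$, and join these copies at translates of $v$ in the pattern of the Bass--Serre tree. The result is a \CAT$(0)$ cube complex on which $G$ acts cocompactly. The group $P$ fixes a vertex, and every cell stabilizer is trivial or conjugate to $P$. So $G$ is relatively cubulated.

Suppose $\theta\co G_1\to P_0$ is a retraction, where $G_1\le G$ and $P_0\le P$ have finite index. For $g\in\Gamma$, let $f_g$ be the endomorphism of $P_\Q$ extending
\[ P\cap g^{-1}G_1g\longrightarrow P,\qquad p\longmapsto\theta(gpg^{-1}). \]
Since $\theta$ is the identity on $P_0$, the map $f_1$ is the identity.

Let $M_1\to M$ be the finite cover with fundamental group $\Gamma\cap G_1$. Its boundary tori correspond to representatives $g$ of the double cosets $(\Gamma\cap G_1)\backslash\Gamma/T$, among which we include $1$. The torus corresponding to $g$ has fundamental group $gT_gg^{-1}$, where $T_g=T\cap g^{-1}G_1g$. With the boundary orientation, it covers $\partial M$ with positive degree $[T:T_g]$. Since $[\partial M_1]=0$ in $H_2(M_1)$,
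\[ 0=\langle\theta^*\omega,[\partial M_1]\rangle=\sum_g[T:T_g]\,\langle\omega,(f_g)_*[T]\rangle. \]
By Lemma~\ref{l:positive} every term is non-negative, and the term for $g=1$ is positive. This is a contradiction.
\end{proof}

\begin{remark}
The group $P$ is residually finite, and it is full relatively quasi-convex in $G$, so this example contradicts \cite[Theorems 1.6 and 5.9]{EG}. The step which fails is \cite[Lemma 5.6]{EG}, where the twisting elements of a complex of groups are taken to be trivial. In our example the nontrivial local groups sit at isolated vertices. Trivial twisting elements would make them free factors of a finite-index subgroup of $G$.
\end{remark}

\subsection{Extending homomorphisms}

The identity map of a full relatively quasi-convex subgroup need not extend virtually to $G$, but many other homomorphisms do.

\begin{proposition}\label{p:extend}
Let $(G,\mc P)$ be relatively cubulated, with residually finite peripheral groups, and let $H\le G$ be full relatively quasi-convex. Let $f\co H\to\Lambda$ be a homomorphism which sends each maximal parabolic subgroup of $H$ onto a hyperbolic virtually special group. Then the restriction of $f$ to some finite-index subgroup of $H$ extends to a finite-index subgroup of $G$.
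\end{proposition}
\begin{proof}
Let $G$ act relatively geometrically on $X$. Choose equivariantly a fixed point $x_Q$ for each maximal parabolic $Q$, so that $\Stab(x_Q)=Q$. Let $\Omega$ be the $H$--finite set of points $x_Q$ with $H\cap Q$ infinite, and let $Y\supset\Omega$ be a cocompact core for $H$. We first arrange that the peripheral structure of $H$ is part of that of $G$.

Take a sufficiently deep peripherally finite filling. By Theorem~\ref{t:facts}, $\ol G$ is hyperbolic and virtually special, the image $\ol H$ of $H$ is quasi-convex, and $(K\cap H)\backslash Y$ embeds in $K\backslash X$. Let $\ol G_0\le\ol G$ be torsion-free of finite index, and put $\ol H_0=\ol H\cap\ol G_0$. This subgroup is separable, and point stabilizers in $K\backslash X$ are finite. So there is a finite-index subgroup $\ol G_1$, with $\ol H_0\le\ol G_1\le\ol G_0$, under which the finitely many $\ol H_0$--orbits in the image of $\Omega$ remain distinct.

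Let $G_1$ be the preimage of $\ol G_1$, and let $H_1=H\cap G_1$. By the embedding above, points of $\Omega$ in one $G_1$--orbit lie in one $H_1$--orbit. If $x_Q\in\Omega$ then $G_1\cap Q=K\cap Q\le H_1$, because $\ol G_1$ is torsion-free and the filling is an $H$--filling. We may therefore take the peripheral structure $\mc D_1$ of $H_1$ to be a subset of the peripheral structure $\mc P_1$ of $G_1$.

Now fill $G_1$. For each $P\in\mc P_1$ choose a sufficiently deep finite-index $P'\unlhd P$. Put $N_P=P'\cap\ker f$ if $P\in\mc D_1$, and $N_P=P'$ otherwise. In the first case $P/N_P$ has finite index in $P/P'\times f(P)$. So every $P/N_P$ is hyperbolic and virtually special. By Theorem~\ref{t:facts}\eqref{i:image} and \eqref{i:vs}, the filled group is hyperbolic and virtually special, and it contains the induced filling of $H_1$ as a quasi-convex subgroup. That subgroup is virtually a virtual retract, and $f|_{H_1}$ factors through it. Composing the filling map, the retraction and the map induced by $f$ gives the required extension.
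\end{proof}

To reach subgroups which are not full, we enlarge them as Chesebro--DeBlois--Wilton do in \cite{CDW}. This uses the following theorem of Mart\'inez-Pedroza \cite[Theorem 1.1]{MP}. Given $H$ relatively quasi-convex and $Q$ maximal parabolic, there is a finite set $F\subset Q\smallsetminus H$ with this property. If $H\cap Q\le Q'\le Q$ and $Q'\cap F=\emptyset$, then $\langle H,Q'\rangle=H*_{H\cap Q}Q'$, this group is relatively quasi-convex, and each of its parabolic subgroups is conjugate within it into $H$ or $Q'$.

\Retract*
\begin{proof}
Suppose $H$ is virtually a virtual retract. Then it is undistorted, and so relatively quasi-convex \cite[Theorem 1.5]{Hruska}. Each $H\cap Q$ is undistorted in $H$, hence quasi-convex, hence virtually a virtual retract of $H$. Composing retractions and restricting to $Q$ shows that it is virtually a virtual retract of $Q$.

Conversely, let $D_i=H\cap Q_i$, for $1\le i\le n$, be the induced peripheral structure of $H$. Each $D_i$ is quasi-convex in $H$, so it is hyperbolic and virtually special, and its finite-index subgroups are separable in $H$. A finite-index subgroup of a virtual retract is a virtual retract. So after replacing $H$ by a finite-index normal subgroup, and renaming its peripheral structure, we may assume that each $D_i$ is a retract of a finite-index subgroup of $Q_i$. As $Q_i$ is residually finite, $D_i$ is separable in it. Hence $D_i$ is a retract of finite-index subgroups $Q_i'\le Q_i$ which avoid any given finite subset of $Q_i\smallsetminus D_i$.

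For suitable $Q_1'$, the group $H*_{D_1}Q_1'$ is a relatively quasi-convex subgroup of $G$ which retracts onto $H$. For $i>1$ it meets $Q_i$ exactly in $D_i$. Indeed, the intersection is elliptic in the Bass--Serre tree and contains $D_i$, and $D_i$ fixes only the vertex stabilized by $H$. We may therefore repeat the construction with $Q_2,\dots,Q_n$ in turn. The result is a full relatively quasi-convex subgroup $H^+$, together with a retraction $f\co H^+\to H$ which sends each $Q_i'$ onto $D_i$. Every infinite maximal parabolic subgroup of $H^+$ contains a conjugate of some $Q_i'$ with finite index, so Proposition~\ref{p:extend} applies to $f$.

We obtain a homomorphism $\theta$ from a finite-index subgroup of $G$ to $H$ which is the identity on a finite-index subgroup $H_0\le H$. Then $\theta^{-1}(H_0)$ has finite index in $G$ and retracts onto $H_0$.
\end{proof}

\end{document}
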